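\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\jr}{\langle r\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Slow blowup for the energy supercritical NLS]
{A short construction of slow blowup solutions for the focusing energy supercritical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of X.~Li: above the Joseph--Lundgren exponent, the equation
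$i\partial_t\psi+\Delta\psi+|\psi|^{2p}\psi=0$, $p\in\mathbb N^\ast$, has radial type II blowup solutions that concentrate the ground state at the rate $\lambda(t)=t^{-\frac12-\nu}$, for every $\nu>\nu_0(d,p)$. Li's nonresonance assumption is not needed. The inner and self-similar profiles are the rows and the columns of one double series. In the remote region no oscillatory expansion is made: up to powers of the scaling vector field, the equation factors into two transport equations, and a finite iteration solves it to any order. The remainder is then controlled by the linearized energy and Hardy's inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $d\geq11$ and $p\in\mathbb N^\ast$. We study radial solutions of
\begin{equation}\label{NLS}
i\partial_t\psi+\Delta\psi+|\psi|^{2p}\psi=0,\qquad x\in\R^d.
\end{equation}
The scaling $\psi\mapsto\lambda^{1/p}\psi(\lambda^2t,\lambda x)$ preserves the equation and the norm of $\dot H^{s_c}$, where $s_c=\frac d2-\frac1p>1$. The ground state $Q$ is the smooth positive radial solution of $\Delta Q+Q^{2p+1}=0$ with $Q(0)=1$. There is also a singular stationary solution $c_\infty|x|^{-1/p}$, with $c_\infty^{2p}=\frac1p(d-2-\frac1p)$.

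We work under the Joseph--Lundgren condition \cite{JL}
\begin{equation}\label{JL}
2p+1>p_{JL}(d)=1+\frac4{d-4-2\sqrt{d-1}}.
\end{equation}
It says that the linearized potential of the singular solution lies below the Hardy threshold:
\begin{equation}\label{discr}
\operatorname{Discr}:=(d-2)^2-4(2p+1)c_\infty^{2p}>0.
\end{equation}
The characteristic exponents of the linearization are then real:
\[
\lambda_\pm=-(s_c-1)\pm\tfrac12\sqrt{\operatorname{Discr}}.
\]

\subsection{Previous results}
Under \eqref{JL}, Merle, Rapha\"el and Rodnianski \cite{MRR} obtained smooth type II blowup solutions of \eqref{NLS} with a discrete sequence of rates. Continuous families of rates go back to Krieger, Schlag and Tataru \cite{KST08,KST09}, for critical wave equations. For Schr\"odinger-type equations, Perelman \cite{P14} and Ortoleva and Perelman \cite{OP} developed a construction by matched expansions in an inner, a self-similar and a remote region. Bahouri, Marachli and Perelman \cite{BMP} used three such regions for a quasilinear wave equation whose linearized operator is positive, as it is here.

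The continuum of rates for \eqref{NLS}, a question suggested in \cite{P22}, was obtained by Li \cite{Li} under a nonresonance assumption (H1) on $(d,p)$. That proof follows the three-region scheme. It computes the inner expansion up to the first resonant order $K=K(d,p)$, and it follows every harmonic $e^{im|x|^2/4t}$ through the self-similar and remote regions. Since the error has a fixed order, it needs a propagator bound with a nearly sharp exponent, which comes from energies with quadratic and Morawetz corrections. In the later work \cite{Li2} on multi-bubble solutions, the oscillations are removed by restricting to quantized rates.

\subsection{Main result}
Set $\nu_0(d,p)=(\lfloor d/2\rfloor+1-s_c)/(2|\lambda_+|)$. The condition $\nu>\nu_0$ means that the interval in \eqref{sigma} below contains an integer.

\begin{theorem}\label{main}
Let $d\geq11$ and $p\in\mathbb N^\ast$ satisfy \eqref{JL}. Let $\nu>\nu_0(d,p)$, and let $\sigma$ be an integer with
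\begin{equation}\label{sigma}
\tfrac d2<\sigma<s_c+2\nu|\lambda_+|.
\end{equation}
Then, for some $T>0$, equation \eqref{NLS} has a radial solution $\psi\in C((0,T],\dot H^1\cap\dot H^\sigma)$,
\[
\psi(t,x)=\lambda^{\frac1p}(t)Q(\lambda(t)x)+\zeta(t,x),\qquad\lambda(t)=t^{-\frac12-\nu},
\]
which behaves as follows as $t\to0$.
\begin{itemize}
\item[(i)] If $s_c<s\leq\sigma$, then $\lambda^{s_c-s}(t)\|\zeta(t)\|_{\dot H^s}\to0$. Hence
\[
\|\psi(t)\|_{\dot H^s}=\big(\|Q\|_{\dot H^s}+o(1)\big)\,t^{-(\frac12+\nu)(s-s_c)}.
\]
\item[(ii)] If $1\leq s<s_c$, then $\|\psi(t)\|_{\dot H^s}$ stays bounded.
\item[(iii)] There is a radial function $\zeta^\ast$, which lies in $\dot H^s$ for all $s_c<s<s_c+2\nu|\lambda_+|$, such that $\|\zeta(t)-\zeta^\ast\|_{\dot H^s}\to0$ whenever $s_c<s\leq\sigma$ and $s<s_c+\frac{4\nu}{1+2\nu}$.
\end{itemize}
\end{theorem}

\noindent{\em Comments on Theorem \ref{main}.}

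\smallskip
\noindent{\em 1. On the assumptions.} The theorem contains \cite[Theorem 1.1]{Li}, which has the same conclusions but also requires (H1) and $\sigma<s_c+\frac{4\nu K}{1+2\nu}$. No result of \cite{Li} is used below.

\smallskip
\noindent{\em 2. Resonances.} We allow arbitrary polynomials in $\log(\lambda|x|)$ as coefficients, and we never compute them. Resonances then need no discussion, and the construction can be continued to any order.

\smallskip
\noindent{\em 3. Oscillations.} This is the main simplification. The phase $\phi=|x|^2/4t$ is annihilated by the scaling field $S=2t\partial_t+x\cdot\nabla$. Functions with bounded $S$-derivatives therefore form an algebra that contains all the harmonics $e^{im\phi}$. In this algebra the equation takes the factorized form \eqref{factor}, and solving it gains a factor $1/\phi$. One iteration scheme thus replaces the recursive systems for the separate harmonics, and a bound of Gronwall type replaces the asymptotics of the self-similar profiles at infinity.

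\smallskip
\noindent{\em 4. The linear estimate.} Since the error has arbitrary order, any fixed polynomial loss is acceptable. The energy of the equation linearized at the approximate solution is enough, without correction terms.

\smallskip
\noindent{\em 5. Borrowed ideas.} We keep the three regions of \cite{P14,Li}, and the ansatz in the first two is theirs. Logarithmic coefficients, and the absorption of a polynomial loss by a high-order approximation, are standard in this subject; see \cite{KST09,P14,BMP}. Measuring regularity by symmetry generators is the idea of the vector field method \cite{Kl}; see \cite{GGH} for a version adapted to NLS. For wave equations, Kadar \cite{Kad} also builds approximate blowup solutions in function spaces rather than by an explicit ansatz.

\subsection{Strategy of the proof}
By \eqref{discr} we can fix $c_1>c_\infty$ with
\begin{equation}\label{c1}
(2p+1)c_1^{2p}<\tfrac14(d-2)^2.
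\end{equation}
Sections \ref{sec2}--\ref{sec5} prove the following statement, and Section \ref{sec6} deduces the theorem from it.

\begin{proposition}\label{approx}
There are constants $C_0$ and $m_0$, depending only on $d,p,\nu,\sigma$, with the following property. For every large integer $N$ there are $T>0$ and a smooth radial function $\psi^{ap}\in C((0,T],\dot H^1\cap\dot H^\sigma)$ which satisfies {\rm(i)--(iii)} of Theorem \ref{main} and the bounds
\begin{equation}\label{apbounds}
|\psi^{ap}|\leq c_1|x|^{-\frac1p},\qquad|t\partial_t\psi^{ap}|\leq C_0|x|^{-\frac1p},\qquad\|\psi^{ap}(t)\|_{W^{\sigma,\infty}}\lesssim t^{-m_0}.
\end{equation}
Its error $R^{ap}=i\partial_t\psi^{ap}+\Delta\psi^{ap}+|\psi^{ap}|^{2p}\psi^{ap}$ belongs to $C((0,T],H^\sigma)$, and
\begin{equation}\label{aperror}
\|R^{ap}(t)\|_{H^\sigma}\lesssim t^{N-m_0}.
\end{equation}
\end{proposition}

Implicit constants may depend on $d,p,\nu,\sigma,N$ and on the number of derivatives taken, but not on $(t,x)$. The time $T\leq1$ is decreased whenever necessary. The norm of $\dot H^s$ is $\||\xi|^s\hat u\|_{L^2}$. We write
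\[
r=|x|,\quad c=c_\infty,\quad n=s_c-1,\quad\gamma=|\lambda_+|,\quad\gamma'=|\lambda_-|,\quad Q_\lambda=\lambda^{\frac1p}Q(\lambda x).
\]
Then $\gamma+\gamma'=2n\geq7$ and $\gamma\gamma'=2pc^{2p}=4n+\frac2p$. In particular $(\gamma-2)(\gamma'-2)>0$, so that
\[
2<\gamma<\gamma'.
\]
Finally, $\Theta:\R\to[0,1]$ is a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{Approximate solution in the inner region}\label{sec2}

\subsection{General scheme}
Put $\psi=r^{-1/p}v$, $D_t=t\partial_t$, $D_r=r\partial_r$ and $\phi=r^2/4t$. The left side of \eqref{NLS} equals $r^{-2-1/p}E(v)$, where
\begin{equation}\label{E}
E(v)=\cL v+f(v),\qquad\cL=4i\phi D_t+D_r^2+2nD_r,\qquad f(v)=(|v|^{2p}-c^{2p})v.
\end{equation}
Note that $f(c+u)$ equals $\gamma\gamma'\Re u$ plus monomials in $u,\bar u$ of degree at least two.

Let $\rho=\lambda r$ and $z=\log\rho$, so that $\phi=\frac14t^{2\nu}e^{2z}$. In the coordinates $(z,\phi)$,
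\[
D_r=\partial_z+2\phi\partial_\phi,\qquad D_t=-(\tfrac12+\nu)\partial_z-\phi\partial_\phi.
\]
We look for a formal solution $v=\sum_{k\geq0}\phi^kV_k(z)$ whose first term is $V_0=q$, where $q(z)=e^{z/p}Q(e^z)$. Thus $Q_\lambda=r^{-1/p}q$ and $q''+2nq'+f(q)=0$. For $k\geq1$, the coefficient of $\phi^k$ in $E(v)$ vanishes when
\begin{equation}\label{row}
(\partial_z+2k)^2V_k+2n(\partial_z+2k)V_k+f'(q)V_k=4i\big((\tfrac12+\nu)\partial_z+k-1\big)V_{k-1}-F_k.
\end{equation}
Here $f'(q)$ is the real differential of $f$. The term $F_k$ is a polynomial in $V_0,\dots,V_{k-1}$ and their conjugates, and each of its monomials has at least two factors of positive index.

\subsection{Analysis of the functions $V_k$}
The first lemma is classical (see \cite{JL} and \cite[Lemma 2.1]{MRR}); we include its short proof.

\begin{lemma}\label{lemq}
We have $0<q<c$. The derivative $q'$ is bounded, and $(q,q')\to(c,0)$ as $z\to+\infty$.
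\end{lemma}

\begin{proof}
Since $f$ is convex on $(0,\infty)$,
\[
(\partial_z+\gamma)(\partial_z+\gamma')(c-q)=f(q)-\gamma\gamma'(q-c)\geq0.
\]
As $z\to-\infty$ we have $(q,q')\to(0,0)$. Integrating twice from $-\infty$ gives first $(\partial_z+\gamma')(c-q)>0$ and then $c-q>0$. Hence $f(q)<0$, and
\[
q'(z)=-\int_{-\infty}^ze^{-2n(z-s)}f(q(s))\ud s
\]
is positive and bounded. So $q$ increases to some $\ell\in(0,c]$, and $q'\to-f(\ell)/2n$. This limit must be zero, whence $\ell=c$.
\end{proof}

Let $\cA_0$ be the additive semigroup generated by $2,\gamma,\gamma'$, and let $\cA=\cA_0\cap[\gamma,\infty)$. These sets are locally finite. We say that $u(z)$ \emph{has an expansion over} $\cA$ if there are polynomials $P_\alpha$, $\alpha\in\cA$, such that for every $\beta$ the function $u-\sum_{\alpha\leq\beta}e^{-\alpha z}P_\alpha(z)$ and each of its derivatives are $O(e^{-\beta z})$ as $z\to+\infty$. Such expansions are unique, and they can be multiplied, conjugated and differentiated.

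\begin{lemma}\label{lemrows}
The equations \eqref{row} have solutions $V_k$, $k\geq1$, with the following properties.
\begin{itemize}
\item[(1)] The functions $\chi_k=4^{-k}\rho^{2k-1/p}V_k(\log\rho)$ are smooth radial functions on $\R^d$.
\item[(2)] The functions $q-c$ and $V_k$, $k\geq1$, have expansions over $\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on $k$, starting from $\chi_0=Q$. Since $r^{-1/p}\phi^kV_k=\lambda^{1/p}t^{2\nu k}\chi_k(\lambda x)$, equation \eqref{row} says that
\[
\Delta\chi_k+(p+1)Q^{2p}\chi_k+pQ^{2p}\bar\chi_k
\]
equals a smooth radial function built from $\chi_0,\dots,\chi_{k-1}$. This linear radial equation has a smooth radial solution. We may add to it any real multiple of $iQ$, that is, add to $V_k$ any real multiple of $ie^{-2kz}q$.

Let $Y=(q-c,q')\in\R^2$ if $k=0$, and $Y=(V_k,V_k')\in\R^4$ if $k\geq1$. Then
\begin{equation}\label{Y}
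Y'=MY+B(z)Y+h(z)
\end{equation}
with a constant matrix $M$.
\begin{itemize}
\item If $k=0$, the eigenvalues of $M$ are $-\gamma,-\gamma'$. Moreover $h=0$, and $B$ is a polynomial in $q-c$ without constant term.
\item If $k\geq1$, the eigenvalues are $-2k-\gamma,-2k-\gamma'$ for the real part and $-2k,-2k-2n$ for the imaginary part. By induction, $B$ and $h$ have expansions over $\cA$.
\end{itemize}
In both cases the eigenvalues lie in $-\cA_0$, and $B\to0$ by Lemma \ref{lemq}. Hence $Y$ and $B$ are $O(e^{-\epsilon z})$ for some $\epsilon>0$.

Suppose that $Y$ is a finite sum of terms $e^{-\alpha z}P(z)$, with $\alpha\in\cA_0$ and $P$ polynomial, up to an error $O(e^{-\beta z})$, $\beta\geq\epsilon$. Then $BY+h$ is such a sum up to $O(e^{-(\beta+\epsilon)z})$. By variation of constants, $Y$ is such a sum up to $O(e^{-(\beta+\epsilon/2)z})$. Iterating, and using \eqref{Y} for the derivatives, we see that $Y$ has an expansion over $\cA_0$.

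Suppose that the smallest exponent $\alpha$ in this expansion is less than $\gamma$. Then $BY+h$ has no term with exponent $\alpha$, so the leading term of $Y$ solves $Y'=MY$. By the list of eigenvalues, $k\geq1$ and the leading term of $V_k$ is $i\kappa e^{-2kz}$ with $\kappa\in\R$. We subtract $i\kappa c^{-1}e^{-2kz}q$ from $V_k$. The same argument now shows that no exponent less than $\gamma$ remains.
\end{proof}

\section{Approximate solution in the self-similar region}\label{sec3}

\subsection{General scheme}
Let $P_{k,\alpha}$ be the polynomials in the expansion of $V_k$, or of $q-c$ if $k=0$. Inserting these expansions in the equations for $q$ and $V_k$, we find that the double series
\begin{equation}\label{double}
c+\sum_{k\geq0}\sum_{\alpha\in\cA}\phi^ke^{-\alpha z}P_{k,\alpha}(z)
\end{equation}
is a formal solution of $E(v)=0$. Its rows are the expansions of the inner profiles. We define the self-similar profiles to be its columns:
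\[
U_\alpha=e^{-\alpha z}\sum_{k\geq0}\phi^kP_{k,\alpha}(z),\qquad\alpha\in\cA.
\]
Collecting the terms with exponent $\alpha$ gives, as an identity of formal series in $\phi$,
\begin{equation}\label{col}
\cL U_\alpha+\gamma\gamma'\Re U_\alpha+M_\alpha=0.
\end{equation}
Here $M_\alpha$ is a finite linear combination of products of at least two factors $U_\beta$ or $\bar U_\beta$ whose indices add up to $\alpha$.

\subsection{Analysis of the functions $U_\alpha$}

\begin{lemma}\label{lemconv}
For each $\alpha\in\cA$, the degree of $P_{k,\alpha}$ is bounded in $k$, and the series $U_\alpha$ converges for all $\phi$. In particular, \eqref{col} holds for all $t,r>0$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Write $P_k=P_{k,\alpha}$ and $M_\alpha=e^{-\alpha z}\sum_k\phi^k\mu_k(z)$. By induction, the $\mu_k$ have bounded degree and this series converges for all $\phi$. Equation \eqref{col} reads
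\[
\big[(\partial_z+2k-\alpha)^2+2n(\partial_z+2k-\alpha)+\gamma\gamma'\Re\big]P_k=4i\big((\tfrac12+\nu)(\partial_z-\alpha)+k-1\big)P_{k-1}-\mu_k.
\]
For large $k$, the operator on the left preserves the degree of a polynomial. So the degrees of the $P_k$ are bounded by some $D$. On polynomials of degree at most $D$, this operator has an inverse of norm $O(k^{-2})$. Thus $\|P_k\|\lesssim k^{-1}\|P_{k-1}\|+\|\mu_k\|$ for large $k$, and $L^k\|P_k\|$ is bounded for every $L>0$.
\end{proof}

For large $\phi$ we use the vector fields
\[
S=2D_t+D_r,\qquad X=D_t+D_r,
\]
which commute with each other and with $D_t$. Substituting $D_r=S-2D_t$ in \eqref{E} gives the identity on which the rest of the construction relies:
\begin{equation}\label{factor}
\cL=-4(X+n-i\phi)D_t+S^2+2nS.
\end{equation}
From now on, $\partial_\phi$ is taken at fixed $r$. In the coordinates $(r,\phi)$,
\[
S=r\partial_r,\qquad D_t=-\phi\partial_\phi,\qquad X=S+\phi\partial_\phi.
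\]
Let $\Omega=\{0<t\leq T,\ \phi\geq1\}$. For a positive weight $W$, let $\cC(W)$ be the space of smooth functions $u$ on $\Omega$ such that
\[
|S^j\partial_\phi^lu|\lesssim W\qquad\text{for all }j,l\geq0.
\]
We have $\cC(W)\cC(W')\subset\cC(WW')$ and $\phi^{\pm1}\in\cC(\phi^{\pm1})$. The field $S$ preserves $\cC(W)$, while $D_t$ and $D_r$ map it into $\cC(\phi W)$.

\begin{lemma}\label{lemcol}
On $\Omega\cap\{r\leq1\}$, both $U_\alpha$ and $D_tU_\alpha$ belong to $\cC(r^b)$ for every $b<2\nu\alpha$. As $t\to0$, the function $U_\alpha$ converges to $U_\alpha^\ast(r)=r^{2\nu\alpha}P_\alpha^\ast(\log r)$ for some polynomial $P_\alpha^\ast$.
\end{lemma}

\begin{proof}
Since $e^z=(4\phi)^{\frac12+\nu}r^{-2\nu}$, we may view $U=U_\alpha$ and $M_\alpha$ as functions of $\phi\geq1$ with values in the finite-dimensional space
\[
\cP=\{r^{2\nu\alpha}P(\log r):\deg P\leq D\},
\]
for a suitable $D$. Equip $\cP$ with the scalar product $\langle u,w\rangle=\Re\int_0^1u\bar w\,\frac{\mathrm dr}r$. The field $S$ preserves $\cP$, and $\langle Su,u\rangle=\frac12|u(1)|^2\geq0$.

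We show by induction on $\alpha$ that $U$ and $g=\phi U'$ are bounded in $\cP$ together with all their $\phi$-derivatives. By the induction hypothesis, $M_\alpha$ and its derivatives are bounded. Put
\[
H_\alpha=\tfrac14\big(S^2U+2nSU+\gamma\gamma'\Re U+M_\alpha\big),\qquad\text{so that}\quad\|H_\alpha\|\lesssim1+\|U\|.
\]
By \eqref{col} and \eqref{factor},
\begin{equation}\label{ode}
U''=iU'-\phi^{-1}(S+s_c)U'-\phi^{-2}H_\alpha.
\end{equation}
Let $\mathcal E=1+\|U+iU'\|^2+\phi\|U'\|^2$. From \eqref{ode} we get
\begin{align*}
\|(U+iU')'\|&\lesssim\phi^{-1}\|U'\|+\phi^{-2}\|H_\alpha\|\lesssim\phi^{-3/2}\mathcal E^{1/2},\\
(\phi\|U'\|^2)'&\leq(1-2s_c)\|U'\|^2+2\phi^{-1}\|H_\alpha\|\|U'\|\leq C\phi^{-3/2}\mathcal E.
\end{align*}
Hence $\mathcal E'\leq C\phi^{-3/2}\mathcal E$, and $\mathcal E$ is bounded. It follows that $U'\to0$ and that $U$ converges in $\cP$ as $\phi\to\infty$.

Next, \eqref{ode} can be written as $g'=ig-\phi^{-1}\big((S+n)g+H_\alpha\big)$. This gives $\frac12\phi(\|g\|^2)'\leq-n\|g\|^2+C\|g\|$, so $g$ is bounded. Differentiating this equation and $U'=g/\phi$ bounds all higher derivatives. Since $D_tU=-g$, the lemma follows.
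\end{proof}

\subsection{Estimates for $\phi\leq2$}
Fix an integer $J\geq N/\nu$ and set
\[
v^{in}=\sum_{k\leq J}\phi^kV_k,\qquad v^{ss}=c+\sum_{\alpha\leq2J}U_\alpha,\qquad v^{int}=\Theta(t^{-\nu}\phi)v^{in}+\big(1-\Theta(t^{-\nu}\phi)\big)v^{ss}.
\]
By \eqref{col}, $E(v^{ss})$ is a finite linear combination of products of the $U_\alpha$ and $\bar U_\alpha$ whose indices add up to more than $2J$. Lemma \ref{lemcol} therefore gives
\begin{equation}\label{Ess}
E(v^{ss})\in\cC(r^{2N})\qquad\text{on }\Omega\cap\{r\leq1\}.
\end{equation}

\begin{lemma}\label{lemint}
In the region $\phi\leq2$ we have, for all $j,l\geq0$,
\begin{align}
\big|\nabla^lD_t^j\big(r^{-\frac1p}v^{int}-Q_\lambda\big)\big|&\lesssim t^{2\nu}(\lambda^{-1}+r)^{-\frac1p-l},\label{int1}\\
\big|\nabla^l\big(r^{-2-\frac1p}E(v^{int})\big)\big|&\lesssim\lambda^{l+3}t^N.\label{int2}
\end{align}
\end{lemma}

\begin{proof}
For $\rho\leq1$ we have $r^{-1/p}v^{int}=\lambda^{1/p}\sum_{k\leq J}t^{2\nu k}\chi_k(\lambda x)$. The error of this function is a finite sum of terms $\lambda^{2+1/p}t^{2\nu k}G_k(\lambda x)$ with $k>J$ and $G_k$ smooth. Both bounds follow in this region.

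For $\rho\geq1$, write $u=\cO(W)$ if $|D_t^jD_r^lu|\lesssim W$ for all $j,l$. The cutoff is $\cO(1)$, and we must show that $v^{int}-q=\cO(t^{2\nu})$ and $E(v^{int})=\cO(t^N)$. We use that $\gamma>2$ and $\phi e^{-2z}=\frac14t^{2\nu}$.

Where $\phi\leq2t^\nu$, Lemma \ref{lemrows} and \eqref{row} give
\[
v^{in}-q=\cO(\phi e^{-2z})=\cO(t^{2\nu}),\qquad E(v^{in})=\cO(\phi^J)=\cO(t^N).
\]
Where $t^\nu\leq\phi\leq2$, we have $e^{-2Jz}\leq t^N$. The terms with $k=0$ in $v^{ss}$ form the truncated expansion of $q$. Hence Lemma \ref{lemconv} gives
\[
v^{ss}-q=\cO(\phi e^{-2z}+e^{-2Jz})=\cO(t^{2\nu}),\qquad E(v^{ss})=\cO(e^{-2Jz})=\cO(t^N).
\]
On the overlap $t^\nu\leq\phi\leq2t^\nu$, compare both functions with the part of \eqref{double} where $k\leq J$ and $\alpha\leq2J$. It differs from $v^{in}$ by $\cO(e^{-2Jz})$ and from $v^{ss}$ by $\cO(\phi^J)$. So $v^{in}-v^{ss}=\cO(t^N)$ there, and the gluing creates an error $\cO(t^N)$.
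\end{proof}

\section{Approximate solution in the remote region}\label{sec4}

\subsection{General scheme}
Choose $\delta\in(0,\frac12]$ so small that the function
\[
v^\ast(r)=\Theta(r/\delta)\Big(c+\sum_{\alpha\leq2J}U_\alpha^\ast(r)\Big)
\]
satisfies $\sup|v^\ast|<c_1$. Take $T\leq\delta^2/8$, so that $\phi\leq2$ implies $r\leq\delta$. We start from $v_0=\Theta(r/\delta)v^{ss}$, which tends to $v^\ast$ as $t\to0$, and we correct it on $\Omega$ by terms that vanish at $t=0$. By \eqref{factor},
\begin{equation}\label{EG}
E(v)=-4(X+n-i\phi)D_tv+G(v),\qquad G(v)=S^2v+2nSv+f(v).
\end{equation}
We invert the first term and treat $G$ as a perturbation. The only tool is integration along the rays $r/t=\text{const}$.

\begin{lemma}\label{lemray}
Let $m\in\R$ and $\epsilon>0$, and let the weight $W$ satisfy
\begin{equation}\label{ray}
W(st,sr)\leq s^{\epsilon-m}W(t,r),\qquad0<s\leq1.
\end{equation}
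Let $g$ be smooth on $\Omega$. Suppose that $h=(X+m-i\phi)g$ belongs to $\cC(W)$, and that $|S^jg|\lesssim W$ on $\{\phi=1\}$ for all $j$. Then $g\in\cC(W)$.
\end{lemma}

\begin{proof}
Since $\phi(st,sr)=s\phi(t,r)$, integration of $\frac{\mathrm d}{\mathrm ds}\big[s^me^{-is\phi}g(st,sr)\big]$ gives
\begin{equation}\label{rayformula}
g(t,r)=\phi^{-m}e^{i(\phi-1)}g\Big(\frac t\phi,\frac r\phi\Big)+\int_{1/\phi}^1s^{m-1}e^{i(1-s)\phi}h(st,sr)\ud s.
\end{equation}
By \eqref{ray}, $|g|\lesssim W$. The same bound holds for $S^jg$, because $S$ commutes with $X$ and with $\phi$. The $\phi$-derivatives are bounded inductively from $\partial_\phi g=ig+\phi^{-1}\big(h-(S+m)g\big)$.
\end{proof}

\subsection{The iteration}
For $0\leq k\leq N$, define
\[
W_k=t^kr^{2N-2k}\jr^{k+1-n-2N}.
\]
Since $\langle sr\rangle\geq s\jr$ for $s\leq1$, these weights satisfy \eqref{ray} with $m=n$ and $\epsilon=1$. On $\Omega$ we have
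\[
\phi^{-1}W_k\lesssim W_{k+1}\leq W_k\leq1,\qquad W_N\leq t^N\jr^{-N}.
\]

\begin{lemma}\label{lemiter}
There is a function $v^{out}$ on $\Omega$ such that
\[
v^{out}-v_0\in\cC(W_1),\qquad D_t(v^{out}-v_0)\in\cC(W_0),\qquad E(v^{out})\in\cC(W_N).
\]
\end{lemma}

\begin{proof}
The difference $E(v_0)-\Theta(r/\delta)E(v^{ss})$ is supported in $\delta\leq r\leq2\delta$. It involves only $v^{ss}$ and $D_rv^{ss}=Sv^{ss}-2D_tv^{ss}$. So Lemma \ref{lemcol} and \eqref{Ess} give $E(v_0)\in\cC(W_0)$.

Let $k<N$, and suppose that $v_k\in\cC(1)$ and $h:=\frac14E(v_k)\in\cC(W_k)$. Let $g$ be the solution of
\[
(X+n-i\phi)g=h,\qquad g|_{\phi=1}=0,
\]
given by \eqref{rayformula}. By Lemma \ref{lemray}, $g\in\cC(W_k)$. Using $X=S-D_t$ and $D_t\phi^{-1}=\phi^{-1}$, we rewrite the equation as
\[
g=D_t\Big(\frac{ig}\phi\Big)+\tilde g,\qquad\tilde g=\frac{(S+n+1)g-h}{i\phi}\in\cC(W_{k+1}).
\]
Therefore the function
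\[
w(t,r)=\frac{ig}\phi+\int_0^1\tilde g(st,r)\,\frac{\mathrm ds}s
\]
satisfies $D_tw=g$. The field $S$ commutes with this integral, and $W_{k+1}(st,r)=s^{k+1}W_{k+1}(t,r)$. Hence $|S^jw|\lesssim W_{k+1}$ for all $j$. Since also $\partial_\phi w=-g/\phi\in\cC(W_{k+1})$, we conclude that $w\in\cC(W_{k+1})$.

Set $v_{k+1}=v_k+w$. By \eqref{EG},
\[
E(v_{k+1})=G(v_k+w)-G(v_k)\in\cC(W_{k+1}).
\]
After $N$ steps we obtain $v^{out}=v_N$.
\end{proof}

\subsection{Estimates in the remote region}
So far, each derivative $D_r$ may cost a factor $\phi$. We now show that the first $\sigma$ derivatives behave better. This is where the upper bound in \eqref{sigma} enters. Fix $\eta\in(0,\frac12]$ so small that
\[
\eta<\sigma-s_c,\qquad a:=\sigma-s_c+3\eta<2\nu\gamma.
\]
For $1\leq l\leq\sigma$, put
\[
\omega_l=t^{2\eta}r^{\sigma-s_c-\eta}\jr^{l-\sigma}.
\]
This weight satisfies \eqref{ray} with $m=s_c-l$ and $\epsilon=\eta$. Moreover $\omega_l\leq t^{2\eta}\jr^{l-s_c}$, so that $\omega_l\omega_{l'}\leq\omega_{l+l'}$.

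\begin{lemma}\label{lemreg}
If $N$ is large, then on $\Omega$
\[
|D_tv^{out}|\lesssim\omega_1,\qquad|D_r^j(v^{out}-v^\ast)|\lesssim\omega_l\quad\text{for }0\leq j\leq l,\ 1\leq l\leq\sigma.
\]
\end{lemma}

\begin{proof}
Write $v=v^{out}$ and $u_l=t^l\partial_t^lv$. It suffices to prove that
\begin{equation}\label{ul}
u_l\in\cC(\omega_l),\qquad1\leq l\leq\sigma.
\end{equation}
Indeed, $v-v^\ast=\int_0^1u_1(st,r)\frac{\mathrm ds}s$ then gives $|S^j(v-v^\ast)|\lesssim\omega_1$. The remaining terms of $D_r^j=(S-2D_t)^j$ are combinations of $S$-derivatives of $u_1,\dots,u_j$.

Let $W_\ast=r^a\jr^{1-n-a}$. By Lemmas \ref{lemcol} and \ref{lemiter},
\begin{equation}\label{Wstar}
v-c\,\Theta(r/\delta)\in\cC(W_\ast),\qquad D_tv\in\cC(W_\ast).
\end{equation}
On $\Omega$ we have $\phi\gtrsim\jr^2$, and therefore
\[
\phi^{-1}W_\ast\lesssim\phi^{-2\eta}\jr^{4\eta-2}W_\ast\lesssim\omega_1.
\]
In particular, \eqref{Wstar} gives $|S^ju_l|\lesssim\omega_1$ on $\{\phi=1\}$ for all $j$ and all $l\geq1$. Also, for $N$ large and $l\leq\sigma$,
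\[
t^l\partial_t^lE(v)\in\cC(\phi^lW_N)\subset\cC(W_\ast)\cap\cC(\omega_1).
\]

{\bf Step 1. The case $l=1$.} By \eqref{EG}, $(X+n-i\phi)u_1=h$ with $h=\frac14(G(v)-E(v))$. The function $G(c\,\Theta(r/\delta))$ is independent of $t$ and supported in $[\delta,2\delta]$. So \eqref{Wstar} shows that $h$ and $D_th$, and hence $Xh$, belong to $\cC(W_\ast)$. It follows that $h/\phi\in\cC(\omega_1)$ and
\[
(X+n-i\phi)\Big(u_1-\frac{ih}\phi\Big)=-i(X+n)\frac h\phi\in\cC(\omega_1).
\]
Lemma \ref{lemray} gives $u_1\in\cC(\omega_1)$.

{\bf Step 2. From $l$ to $l+1\leq\sigma$.} Since $4i\phi D_t=ir^2\partial_t$ and $u_{l+1}=(D_t-l)u_l$, we have
\[
t^l\partial_t^l\cL v=\big(4i\phi(D_t-l)+D_r^2+2nD_r\big)u_l.
\]
Substituting $D_r=(S-2l)-2(D_t-l)$, as for \eqref{factor}, we obtain
\[
4\big(X+s_c-(l+1)-i\phi\big)u_{l+1}=(S-2l)(S-2l+2n)u_l+t^l\partial_t^l\big(f(v)-E(v)\big).
\]
The term $t^l\partial_t^lf(v)$ is a sum of products of a function in $\cC(1)$ and factors $u_{l_i}$ or $\bar u_{l_i}$ with $\sum l_i=l$. By induction, the right side belongs to $\cC(\omega_l)\subset\cC(\omega_{l+1})$. Lemma \ref{lemray} gives $u_{l+1}\in\cC(\omega_{l+1})$, and \eqref{ul} follows.
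\end{proof}

\section{Approximate solution in the whole space}\label{sec5}

We now prove Proposition \ref{approx}. Define
\[
\psi^{ap}=r^{-\frac1p}v^{ap},\qquad v^{ap}=\Theta(\phi)v^{int}+(1-\Theta(\phi))v^{out},\qquad\zeta^\ast=r^{-\frac1p}(v^\ast-c).
\]
On the overlap $1\leq\phi\leq2$ we have $v^{int}=v^{ss}=v_0$ and $W_1\lesssim t^N$. Hence, in the notation of the proof of Lemma \ref{lemint},
\begin{equation}\label{overlap}
v^{out}-v^{int}=\cO(t^N)\qquad\text{for }1\leq\phi\leq2.
\end{equation}

\smallskip
{\bf Step 1. The error.} By \eqref{int2} and \eqref{overlap}, $|\nabla^lR^{ap}|\lesssim\lambda^{l+3}t^N$ for $\phi\leq2$. For $\phi\geq2$, Lemma \ref{lemiter} gives
\[
|\nabla^lR^{ap}|\lesssim r^{-2-\frac1p-l}\phi^lW_N\lesssim\lambda^{l+3}t^{N-l}\jr^{2l-N}.
\]
For $N$ large, this proves \eqref{aperror} with $m_0=(\frac12+\nu)(\sigma+3)+\sigma$.

\smallskip
{\bf Step 2. Pointwise bounds.} For $\phi\leq2$, estimate \eqref{int1} shows that $v^{int}-q$ and $D_tv^{int}+(\frac12+\nu)q'$ are $O(t^{2\nu})$. For $\phi\geq1$, Lemma \ref{lemreg} shows that $v^{out}-v^\ast$ and $D_tv^{out}$ are $O(t^{2\eta})$. Recall that $0<q<c$ and $\sup|v^\ast|<c_1$. Together with \eqref{overlap}, this gives the first two bounds of \eqref{apbounds} for $T$ small, with
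\[
C_0=1+(\tfrac12+\nu)\sup|q'|.
\]

Next, split $\psi^{ap}=\psi_1+\psi_2$, where
\[
\psi_1=r^{-\frac1p}\big(\Theta(\phi)v^{int}+(1-\Theta(\phi))v^\ast\big),\qquad\psi_2=r^{-\frac1p}(1-\Theta(\phi))(v^{out}-v^\ast).
\]
The function $\psi_1$ is supported in $r\leq2\delta$. By \eqref{int1} and Lemmas \ref{lemrows} and \ref{lemreg},
\begin{equation}\label{psi12}
|\nabla^l\psi_1|\lesssim(\lambda^{-1}+r)^{-\frac1p-l}\quad(l\geq0),\qquad|\nabla^l\psi_2|\lesssim r^{-\frac1p-l}\omega_{\max(l,1)}\quad(0\leq l\leq\sigma).
\end{equation}
Since $r\geq2\sqrt t\geq\lambda^{-1}$ on the support of $\psi_2$, we get $\|\psi^{ap}\|_{W^{\sigma,\infty}}\lesssim\lambda^{\sigma+1}$. This completes the proof of \eqref{apbounds}.

\smallskip
{\bf Step 3. Sobolev norms.} For $1\leq l\leq\sigma$ we have $r^{s_c-l}\omega_l\leq t^{2\eta}r^{-\eta}$. Hence
\begin{equation}\label{psi2}
\|\nabla^l\psi_2\|_{L^2}^2\lesssim t^{4\eta}\int_{\sqrt t}^\infty r^{-2\eta}\,\frac{\mathrm dr}r\lesssim t^{3\eta},
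\end{equation}
and $\psi_2\to0$ in $\dot H^s$ for all $1\leq s\leq\sigma$. The pointwise bounds of Steps 1 and 2 are locally uniform in $t$. By dominated convergence, $\psi^{ap}\in C((0,T],\dot H^1\cap\dot H^\sigma)$ and $R^{ap}\in C((0,T],H^\sigma)$.

For the other terms we use a dyadic decomposition in $r$ and the following consequence of scaling. If $u$ is supported in $r\leq2L$ and $|\nabla^lu|\lesssim AL^{-1/p-l}$ for all $l$, then $\|u\|_{\dot H^s}\lesssim AL^{s_c-s}$ for every $s\geq0$.

Summing over dyadic $L\lesssim1$, we find from \eqref{psi12} that $\psi_1$ is bounded in $\dot H^s$ for $s<s_c$. With \eqref{psi2}, this proves (ii).

For every $b\in(0,2\nu\gamma)$ and every $l$, we have $|\nabla^l\zeta^\ast|\lesssim\min(r^b,1)\,r^{-1/p-l}$. Summing over all dyadic $L$, and then over $L\lesssim\sqrt t$ with $b=a$, we obtain
\begin{equation}\label{zetastar}
\zeta^\ast\in\dot H^s\quad(s_c<s<s_c+2\nu\gamma),\qquad\|\Theta(\phi)\zeta^\ast\|_{\dot H^s}\lesssim t^{\frac12(s_c+a-s)}\to0\quad(0\leq s\leq\sigma).
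\end{equation}
Finally, write
\begin{gather*}
\psi^{ap}-Q_\lambda-\zeta^\ast=\psi_3+\psi_2-\Theta(\phi)\zeta^\ast,\\
\psi_3=r^{-\frac1p}\big(\Theta(\phi)(v^{int}-q)+(1-\Theta(\phi))(c-q)\big).
\end{gather*}
For $\phi\geq1$ we have $c-q=\cO(e^{-2z})=\cO(t^{2\nu})$. Together with \eqref{int1}, this gives $|\nabla^l\psi_3|\lesssim t^{2\nu}(\lambda^{-1}+r)^{-1/p-l}$ everywhere. We sum over dyadic $L\geq\lambda^{-1}$, treating $r\leq\lambda^{-1}$ as one piece, and get $\|\psi_3\|_{\dot H^s}\lesssim t^{2\nu}\lambda^{s-s_c}$ for $s>s_c$. The same summation shows that $Q\in\dot H^s$ for $s>s_c$. With \eqref{psi2} and \eqref{zetastar}, we conclude that
\[
\|\psi^{ap}(t)-Q_\lambda-\zeta^\ast\|_{\dot H^s}\lesssim t^{2\nu}\lambda^{s-s_c}+o(1),\qquad s_c<s\leq\sigma.
\]
Multiplying by $\lambda^{s_c-s}$ gives (i). The right side tends to zero when $(\frac12+\nu)(s-s_c)<2\nu$, which gives (iii). Proposition \ref{approx} is proved.\qed

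\section{Exact solution}\label{sec6}

We look for a solution of the form $\psi=\psi^{ap}+u$. Equation \eqref{NLS} becomes
\begin{equation}\label{equ}
i\partial_tu=H(t)u-R^{ap}-\mathcal N(u),\qquad H(t)=-\Delta-\cV(t),
\end{equation}
where
\[
\cV u=(p+1)|\psi^{ap}|^{2p}u+p|\psi^{ap}|^{2p-2}(\psi^{ap})^2\bar u,
\]
and $\mathcal N(u)$ collects the terms of degree at least two in $u,\bar u$. Let $b=2pm_0$. By \eqref{apbounds}, the coefficients of $\cV$ and $\mathcal N$ are $O(t^{-b})$ in $W^{\sigma,\infty}$. Let $\mathcal X_m$ be the Banach space of radial $u\in C((0,T],H^\sigma)$ with finite norm $\sup_tt^{-m}\|u(t)\|_{H^\sigma}$.

\subsection{The linear estimate}

\begin{proposition}\label{linear}
There is a number $m_1>0$, independent of $N$, with the following property. For each $m\geq m_1$ there is a bounded real-linear map $\mathcal G:\mathcal X_m\to\mathcal X_{m-m_1}$ such that $u=\mathcal Gh$ solves $i\partial_tu=H(t)u+h$. Its norm stays bounded as $T$ decreases.
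\end{proposition}

\begin{proof}
{\bf Step 1. Energy control.} The operator $H$ is symmetric for the scalar product $(u,w)=\Re\int u\bar w$. By \eqref{apbounds},
\[
|\cV u|\leq(2p+1)c_1^{2p}r^{-2}|u|,\qquad|(t\partial_t\cV)u|\leq Cr^{-2}|u|,
\]
with $C$ independent of $N$. Hardy's inequality $\frac{d-2}2\|u/r\|_{L^2}\leq\|\nabla u\|_{L^2}$ and \eqref{c1} then give, for all $u,w\in H^1$, radial or not,
\[
(Hu,u)\geq\kappa\|\nabla u\|_{L^2}^2,\qquad|(Hu,w)|\leq2\|\nabla u\|_{L^2}\|\nabla w\|_{L^2},
\]
with $\kappa>0$ independent of $N$.

Fix $t_0>0$. On $[t_0,T]$, the operator $\cV(t)$ is uniformly bounded on $H^k$ for $0\leq k\leq\sigma$. So for $h\in L^1([t_0,T],H^k)$, the equation has a unique solution $u\in C([t_0,T],H^k)$ with $u(t_0)=0$. If $h$ is continuous with values in $H^2$, then $(Hu,iHu)=0$ yields
\[
\frac{\mathrm d}{\mathrm dt}(Hu,u)=-\big((\partial_t\cV)u,u\big)-2(Hu,ih)\leq\frac{2A}t(Hu,u)+C(Hu,u)^{\frac12}\|\nabla h\|_{L^2},
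\]
where $A>0$ is independent of $N$. Therefore
\begin{equation}\label{energy}
\|\nabla u(t)\|_{L^2}\lesssim\int_{t_0}^t\Big(\frac ts\Big)^A\|\nabla h(s)\|_{L^2}\ud s.
\end{equation}
By density, \eqref{energy} holds for all $h\in L^1([t_0,T],H^1)$.

{\bf Step 2. Higher regularity.} Suppose that $\|h(t)\|_{H^\sigma}\leq t^m$ with $m\geq A+\sigma b$. We claim that, uniformly in $t_0$,
\begin{equation}\label{Hk}
\|u(t)\|_{H^k}\lesssim t^{m-kb},\qquad1\leq k\leq\sigma.
\end{equation}
By \eqref{energy}, $\|\nabla u\|_{L^2}\lesssim t^m$. Also $\|\cV u\|_{L^2}\lesssim t^{-b/2}\|u/r\|_{L^2}\lesssim t^{m-b}$, so Duhamel's formula bounds $\|u\|_{L^2}$. This proves the case $k=1$.

Assume \eqref{Hk} for some $k<\sigma$, and let $|\beta|=k$. The function $\partial^\beta u$ solves the same equation with the source $\partial^\beta h-[\partial^\beta,\cV]u$. The gradient of this source involves at most $k$ derivatives of $u$, so its $L^2$ norm is $O(t^{m-(k+1)b})$. Applying \eqref{energy} to $\partial^\beta u$ gives \eqref{Hk} for $k+1$.

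{\bf Step 3. The limit $t_0\to0$.} Set $m_1=A+\sigma b+1$, and let $h$ lie in the unit ball of $\mathcal X_m$, $m\geq m_1$. Consider the solutions starting at times $t_0<t_0'$, extended by zero to earlier times. Their difference has the source $h\mathbf 1_{[t_0,t_0']}$, whose $H^\sigma$ norm is at most $t_0't^{m-1}$. By Step 2, the difference is $O(t_0')$ in $\mathcal X_{m-m_1}$. So these solutions converge as $t_0\to0$, and the limit defines $\mathcal Gh$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Set $m=b+m_1+1$. Since $m_0$, $m_1$ and $m$ do not depend on $N$, we can fix a large $N\geq m_0+m+m_1+1$. Consider the map
\[
\Phi(u)=-\mathcal G\big(R^{ap}+\mathcal N(u)\big)
\]
on the closed unit ball of $\mathcal X_m$. The space $H^\sigma$ is an algebra because $\sigma>\frac d2$. So for $u,w$ in this ball,
\[
\|\mathcal N(u)-\mathcal N(w)\|_{H^\sigma}\lesssim t^{m-b}\|u-w\|_{H^\sigma}\leq t^{m+m_1+1}\|u-w\|_{\mathcal X_m}.
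\]
By \eqref{aperror}, we also have $\|R^{ap}\|_{H^\sigma}\lesssim t^{m+m_1+1}$. Proposition \ref{linear} now gives
\[
\|\Phi(u)\|_{\mathcal X_m}\lesssim T,\qquad\|\Phi(u)-\Phi(w)\|_{\mathcal X_m}\lesssim T\|u-w\|_{\mathcal X_m}.
\]
For $T$ small, $\Phi$ is a contraction of the ball. Its fixed point $u$ solves \eqref{equ}, and $\|u(t)\|_{H^\sigma}\leq t^m\to0$. Hence $\psi=\psi^{ap}+u$ is a radial solution of \eqref{NLS} in $C((0,T],\dot H^1\cap\dot H^\sigma)$, and it inherits (i)--(iii) from $\psi^{ap}$.\qed

\begin{thebibliography}{99}

\bibitem{BMP} H.~Bahouri, A.~Marachli and G.~Perelman, \emph{Blow up dynamics for the hyperbolic vanishing mean curvature flow of surfaces asymptotic to Simons cone}, arXiv:1902.07027.

\bibitem{GGH} J.~Gell-Redman, S.~Gomes and A.~Hassell, \emph{Scattering regularity for small data solutions of the nonlinear Schr\"odinger equation}, arXiv:2305.12429.

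\bibitem{JL} D.~D.~Joseph and T.~S.~Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. \textbf{49} (1973), 241--269.

\bibitem{Kad} I.~Kadar, \emph{Smooth finite time singularity formation without quantization}, arXiv:2603.14985.

\bibitem{Kl} S.~Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

\bibitem{KST08} J.~Krieger, W.~Schlag and D.~Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. \textbf{171} (2008), 543--615.

\bibitem{KST09} J.~Krieger, W.~Schlag and D.~Tataru, \emph{Slow blow-up solutions for the $H^1(\mathbb R^3)$ critical focusing semilinear wave equation}, Duke Math. J. \textbf{147} (2009), 1--53.

\bibitem{Li} X.~Li, \emph{Slow blowup solutions for the focusing energy supercritical nonlinear Schr\"odinger equation}, arXiv:2610.34448.

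\bibitem{Li2} X.~Li, \emph{Multi-bubble blowup for the energy supercritical Schr\"odinger equation}, arXiv:2611.21462.

\bibitem{MRR} F.~Merle, P.~Rapha\"el and I.~Rodnianski, \emph{Type II blow up for the energy supercritical NLS}, Camb. J. Math. \textbf{3} (2015), 439--617; arXiv:1407.1415.

\bibitem{OP} C.~Ortoleva and G.~Perelman, \emph{Nondispersive vanishing and blow up at infinity for the energy critical nonlinear Schr\"odinger equation in $\mathbb R^3$}, St. Petersburg Math. J. \textbf{25} (2014), 271--294.

\bibitem{P14} G.~Perelman, \emph{Blow up dynamics for equivariant critical Schr\"odinger maps}, Comm. Math. Phys. \textbf{330} (2014), 69--105.

\bibitem{P22} G.~Perelman, \emph{Formation of singularities in nonlinear dispersive PDEs}, Proc. Int. Cong. Math. 2022, Vol.~5, EMS Press, 3854--3879.

\end{thebibliography}

\end{document}
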